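# Completeness and stability of the exact travelling waves of the Penrose-Fife Phase Field Model

Claude

*Autonomous unpublished manuscript*

Mchedlov-Petrosyan and Davydov found an exact front of the Penrose-Fife model by postulating a linear link between the temperature and the order parameter. We prove that, outside one degenerate case, it is the only front with a meromorphic profile that leaves a stable phase behind. We give explicit conditions for its nonlinear stability and for its instability, and we locate the threshold between them sharply for wide fronts. In the degenerate case we obtain new exact fronts with a continuum of velocities, and exact solutions in which two fronts merge. There every front between stable phases is explicit and nonlinearly stable, at any strength of the thermal coupling.

Keywords: phase field model, exact solution, travelling wave, stability

## 1. Introduction

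The Penrose-Fife model [1] couples the balance of energy to the relaxation of an order parameter $\varphi$. With the Fourier law, a quadratic internal energy and a linearized inverse temperature, its nondimensional form is

$$u_t-(p\varphi^2+r\varphi)_t=u_{xx},\tag{1.1}$$

$$\zeta\theta\varphi_t=\zeta\varphi_{xx}-W'(\varphi)-(2p\varphi+r)u,\qquad W'=\varphi^3-\delta\varphi^2-\gamma\varphi-\eta .\tag{1.2}$$

Here $u$ is the reduced temperature, $\theta$ is the ratio of the relaxation times of the two fields, and $p,\zeta,\theta>0$. We measure $x$ in units of $\sqrt\zeta$ and $t$ in units of $\zeta$, and put

$$\varphi=\varphi_0+\sqrt2\,\chi,\qquad \varphi_0=-\frac r{2p},\qquad w=pu+\tfrac12W''(\varphi_0).$$

The system becomes

$$w_t-m(\chi^2)_t=w_{xx},\qquad \theta\chi_t=\chi_{xx}-2\chi^3+2A\chi^2+2B-2\chi w,\tag{1.3}$$

where

$$m=2p^2,\qquad A=\frac{3r+2p\delta}{2\sqrt2\,p},\qquad B=-\frac{W'(\varphi_0)}{2\sqrt2}.$$

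It has the symmetries $x\to-x$ and $(\chi,A,B)\to-(\chi,A,B)$.

Existence theorems for phase field travelling waves were proved in [2-4]. The dependence of such waves on the relaxation time, and their stability, were studied by asymptotic and numerical methods in [5-7]. An exact wave of (1.1)-(1.2) was obtained in [8] from the Ansatz $u=\alpha+\beta\varphi$. That work does not consider non-polynomial links or stability, and its formulae become indeterminate when $\theta=3+4p^2$ and $3r+2p\delta=0$. We know of no later treatment of these questions.

In Section 2 we remove the Ansatz. In Section 3 we show that the wave of [8] can be either stable or unstable when both phases are stable, the threshold for wide fronts being $\theta=2p^2$. Appendix 1 passes from spectral to nonlinear stability, and Appendix 2 solves the indeterminate case.

## 2. Travelling wave solutions

By a front we mean a solution $\chi(z),w(z)$, $z=x-vt$, $v\ne0$, with finite limits at $z=\pm\infty$, the two limits of $\chi$ being different. After one integration, (1.3) gives

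$$w'=v(m\chi^2+C-w),\qquad \chi''+\theta v\chi'=2\chi^3-2A\chi^2-2B+2\chi w .\tag{2.1}$$

The constant $C$ is the common value of the enthalpy $w-m\chi^2$ in the two phases. Both limits of $\chi$ are roots of

$$P(\chi)=(1+m)\chi^3-A\chi^2+C\chi-B .$$

We change to the unknown functions

$$Y=\chi'-\chi^2+v\chi,\qquad g=w-mv\chi .\tag{2.2}$$

With $\Delta=3+2m-\theta$, Eqs. (2.1) read

$$g'+vg=v(C-mY),\tag{2.3}$$

$$Y'+(\theta-1)vY+2B+2\chi\left[Y-g-\tfrac12(\theta-1)v^2\right]+(2A-v\Delta)\chi^2=0 .\tag{2.4}$$

If $g$ is constant, so is $Y$, and (2.4) splits into

$$v\Delta=2A,\qquad(\theta-1)vY=-2B,\qquad g=Y-\tfrac12(\theta-1)v^2 .\tag{2.5}$$

For $v^2>4Y$, let $\psi_1>\psi_2$ be the roots of $\chi^2-v\chi+Y$. Then

$$\chi=\frac v2-\frac{\psi_1-\psi_2}2\tanh\frac{(\psi_1-\psi_2)z}2,\qquad w=mv\chi+g .\tag{2.6}$$

For $\Delta\neq0$ this is the solution of [8]. For $\Delta=A=0$ the velocity is free, see Appendix 2.

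Now let $(\Delta,A)\ne(0,0)$. Following the approach of [9], we look for all fronts for which $\chi$ extends meromorphically to the complex $z$-plane. This class contains all rational expressions in $z$, exponentials and elliptic functions. We take $v>0$ and suppose that the state left behind, $\psi=\chi(-\infty)$, is a simple root of $P$.

The exponents of the linearization of (2.1) at this state satisfy

$$\mu^3+(\theta+1)v\mu^2+(\theta v^2-Q)\mu-2vP'(\psi)=0,\qquad Q=2P'(\psi)-4m\psi^2.\tag{2.7}$$

If $P'(\psi)<0$, the Routh-Hurwitz criterion puts all roots in the left half-plane, and no orbit leaves this state. Hence $P'(\psi)>0$. The roots then have positive product and negative sum, so one root $\mu_0$ is positive and the other two have negative real parts. The unstable manifold is an analytic curve, on which $\chi$ and $w$ are power series in $\xi=e^{\mu_0z}$. By (2.1), $w$ is meromorphic together with $\chi$. Thus both are meromorphic in the whole $\xi$-plane.

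We use the Wiman-Valiron theorem [10]. For a transcendental entire function $h(\xi)$ there are points $\xi_j\to\infty$ and numbers $\nu_j\to\infty$ such that, for every fixed $k$,

$$(\xi\partial_\xi)^kh(\xi_j)\sim\nu_j^k\,h(\xi_j),\qquad \nu_j\le\log^2|h(\xi_j)|,\qquad |h(\xi_j)|\to\infty.\tag{2.8}$$

Suppose that $\chi$ has no poles. Being non-constant and bounded for $\xi>0$, it is transcendental. At its points $\xi_j$ the second equation (2.1) gives $w\sim-\chi^2$ and $w'\sim-2\mu_0\nu_j\chi^2$. The first gives $w'=O(\chi^2)$, a contradiction.

So $\chi$ has a pole, of order $k$ say. Then $w$ has a pole of order $2k-1$, and $\chi''$ must balance $2\chi^3$. Hence $k=1$ and

$$\chi=\frac{\rho}{z-z_0}+\chi_0+\dots,\qquad w=-\frac{mv}{z-z_0}+\dots,\qquad\rho=\pm1 .$$

The next order in the two equations (2.1) gives $\chi_0=-\rho v/2$ and $2A=-\rho v\Delta$. As $(\Delta,A)\neq(0,0)$, all poles have the same $\rho$, and by symmetry we may take $\rho=-1$. The singular terms in (2.2) then cancel. Therefore $Y$ and $g$ are entire in $\xi$, and the last term of (2.4) vanishes.

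Suppose that $g$ is transcendental. At its points $\xi_j$, Eq. (2.3) gives $Y\sim-\mu_0\nu_jg/(mv)$ and $Y^{(k)}\sim(\mu_0\nu_j)^kY$. Solving (2.4) for $\chi$ and differentiating, we find $\chi=O(\nu_j)$ and $\chi'=O(\nu_j^2)$. By (2.2), $Y=O(\nu_j^2)$, which contradicts (2.8). Thus $g$ is a polynomial in $\xi$. It is bounded for $\xi>0$, so it is constant.

*If $(\Delta,A)\ne(0,0)$, every meromorphic front that leaves behind a simple root of $P$ is given by (2.5)-(2.6), up to translation and reflection in $x$.*

## 3. Parametric dependence of the stability of the travelling wave

By symmetry we take $v>0$ in (2.6). The scaling $(x,t,\chi,w)\to(vx,v^2t,\chi/v,w/v^2)$ makes $v=1$ and preserves $m$ and $\theta$. One further parameter remains,

$$s=\frac{\psi_1-\psi_2}{\psi_1+\psi_2},$$

the ratio of the thermal length to the width of the front. Every positive triple $(m,\theta,s)$ occurs for suitable $A,B$. The potential part of the internal energy is monotone between the phases, as assumed for solidification in [8], exactly when $s\le1$.

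Put

$$f=\cosh^{-2}\frac{sz}2,\qquad\Phi=\frac{f'}f=-s\tanh\frac{sz}2,\qquad F=2\chi=1+\Phi,$$

so that $\Phi'=\frac12(\Phi^2-s^2)$. In the moving frame, small perturbations $a,b$ of $\chi,w$ obey

$$\theta(a_t-a')=a''-Qa-Fb,\qquad(\partial_t-\partial)(b-mFa)=b'',\tag{3.1}$$

where $\partial=\partial_z$ and $Q=\Phi'+\Phi^2+\theta\Phi-mF$. The translation mode is $(a,b)=(f,mf)$. At $z=\pm\infty$, solutions proportional to $e^{\lambda t+\mu z}$ correspond to zeros of

$$D_\pm(\lambda,\mu)=\left[\theta(\lambda-\mu)-\mu^2+Q_\pm\right](\lambda-\mu-\mu^2)+m(1\mp s)^2(\lambda-\mu),\tag{3.2}$$

where

$$Q_\pm=s(s\mp\theta)-m(1\mp s).$$

For $\mu=i\omega$, (3.2) is a real quadratic in $\lambda-\mu$ with constant term $\omega^2(\omega^2+Q_\pm)$. If $Q_\pm<0$, long waves grow. If $Q_\pm>0$, we call the phase *stable*; by (2.7) it is then a simple root of $P$. In this case all roots have $\operatorname{Re}\lambda<0$, except $\lambda=0$ at $\omega=0$, which lies on the branch

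$$\lambda=\mu+\frac{Q_\pm}{Q_\pm+m(1\mp s)^2}\,\mu^2+O(\mu^4).\tag{3.3}$$

From now on both phases are assumed stable.

We use the norm $\|h\|^2=\int e^{2\sigma z}|h|^2dz$ with $0<\sigma<s$, and its scalar product. We call the front spectrally stable if, for some such $\sigma$:

(i) $D_\pm\ne0$ whenever $\operatorname{Re}\lambda\ge0$ and $\operatorname{Re}\mu=-\sigma$;

(ii) the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$, and it is algebraically simple.

Under (i), each quartic has two roots on either side of $\operatorname{Re}\mu=-\sigma$, as is seen at large $\lambda$. The spectrum in $\operatorname{Re}\lambda\geq0$ then consists of isolated eigenvalues, whose weighted eigenfunctions decay exponentially [11,12]. By (3.3) and continuity, (i) holds for all small $\sigma>0$. Appendix 1 shows that (i) and (ii) imply nonlinear stability.

Introduce

$$y=a'-\Phi a,\qquad n=b-ma,\qquad G=-\int_z^\infty(b-mFa)\,dz .$$

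Then (3.1) becomes

$$\theta a_t=y'+(\theta+\Phi)y-Fn,\qquad G'=n-m\Phi a,\qquad G_t=n'+n+my .\tag{3.4}$$

The functions $y$, $n$ and $G+ma$ vanish on the translation mode. They are therefore proportional to $e^{\lambda t}$ both for an eigenfunction and for a Jordan chain over that mode. With $J=\theta a_t$ and $\Pi=\lambda-\partial-\partial^2$ we get

$$\theta\lambda y=J'-\Phi J,\qquad\Pi n=m\left(y'+\Phi J/\theta\right).\tag{3.5}$$

To prove (ii), it suffices to show that $\operatorname{Re}\lambda\ge0$ forces $y=n=0$.

In the rest of this Section $s\le1$. Then $Q_+>0$ implies $\theta<s$ and $m(1-s)<s^2$.

We begin with an explicit sufficient condition for stability. Choose

$$\sigma=\tfrac14(s+\theta),\qquad\varepsilon=\tfrac14(s-\theta),\qquad N=y'+(\Phi+\theta+\varepsilon)y .$$

With $\tilde y=e^{\sigma z}y$, integration by parts gives

$$\|N\|^2=\int|\tilde y'|^2dz+\int\left[\tfrac12(\Phi+\theta)^2+\tfrac14(2s^2-\theta^2)\right]|\tilde y|^2dz .$$

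Hence $\|y'\|\le\|N\|$, $s\|y\|\le2\|N\|$, and $\varepsilon\|y\|\le k\|N\|$ with $k=1/\sqrt8$. We have $J=N-\varepsilon y-Fn$, and the first equation (3.5) gives

$$\operatorname{Re}\langle J,N+\varepsilon y\rangle=-\theta\operatorname{Re}\lambda\,\|y\|^2\le0 .$$

It follows that $\|N\|-\varepsilon\|y\|\le\|Fn\|$ and $\|J\|\le\|2\varepsilon y+Fn\|$. Since $(1+k)/(1-k)<2.1$,

$$\|y'\|,\ \ \tfrac12s\|y\|,\ \ \|J\|\ \le\ 2.1\,(1+s)\|n\| .\tag{3.6}$$

On the line $\mu=i\omega-\sigma$ the symbol of $\Pi$ has real part at least $\sigma(1-\sigma)+\omega^2$. The second equation (3.5) thus yields

$$\sigma(1-\sigma)\|n\|\le2.1\,m(1+s)\frac{\theta+s}\theta\|n\| .$$

Consequently $n=y=0$ whenever

$$\theta(4-s-\theta)\ge34\,m(1+s),\tag{3.7}$$

and in particular whenever $\theta\ge34m$.

The same argument proves (i). A zero of $D_\pm$ would give an exponential solution of (3.5) with $\Phi=\mp s$. These constants also satisfy $\Phi'=\frac12(\Phi^2-s^2)$, so all the estimates hold with the integrals replaced by their constant integrands. Then $n=0$ and $y=(\mu-\Phi)a=0$, whence $a=b=0$.

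Next we sharpen (3.7) for small $s$. We may assume $\theta\le34m$, so that $m,\theta=O(s^2)$. All implied constants below are absolute. Write $a$ as a multiple of $f$ plus $a_\perp$, where $\int fe^{\theta z}a_\perp dz=0$. Then $a_t=\kappa f+\lambda a_\perp$ for some number $\kappa$.

The function $a_\perp$ is the projection along $f$ of $f\int_0^zy/f$. Moreover $f(z)/f(z')\le4e^{-s|z-z'|}$ for $z'$ between $0$ and $z$. By Young's inequality and $a_\perp'=y+\Phi a_\perp$,

$$s\|a_\perp\|+\|a_\perp'\|=O(\|y\|).$$

The operators $\Pi^{-1}$ and $(1+\partial)\Pi^{-1}$ have norms $O(1/s)$, and $\lambda\Pi^{-1}=1+(1+\partial)\Pi^{-1}\partial$. Hence $\|\lambda\Pi^{-1}\Phi a_\perp\|=O(\|y\|)$, uniformly in $\operatorname{Re}\lambda\geq0$. By (3.5) and (3.6),

$$\|n-m\kappa\Pi^{-1}f'\|=m\|\Pi^{-1}(y'+\lambda\Phi a_\perp)\|=O(s)\|n\| .\tag{3.8}$$

At $z=\pm\infty$ this holds with $a_\perp=a$ and $\kappa=0$, which proves (i) for small $s$.

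If $n\ne0$, then $\kappa\ne0$. Normalizing $\kappa=1$, we have $\|n\|=O(m\|f\|)$. Multiply the first equation (3.4) by $fe^{\theta z}$ and integrate. The terms containing $y$ form a total derivative, and $f$ is even, so

$$\theta\int f^2\le\theta\int f^2e^{\theta z}=-\int fe^{\theta z}Fn=-m\int f\,\Pi^{-1}f'+O(sm)\int f^2 .\tag{3.9}$$

Let $\varrho_t$ be the convolution of $f*f$ with the heat kernel at time $t$. It is even and decreases on the positive axis, because each factor does. Therefore

$$-\int f\,\Pi^{-1}f'\,dz=\int_0^\infty e^{-\lambda t}\left[-\varrho_t'(t)\right]dt$$

is the Laplace transform of a nonnegative function. Its modulus does not exceed its value at $\lambda=0$, which is $\int f(1+\partial)^{-1}f\le\int f^2$. So (3.9) requires $\theta\le(1+O(s))m$. Thus the front is stable for $\theta\ge(1+Ks)m$, with an absolute constant $K$. After enlarging $K$, the condition $\theta\geq34m$ extends this to all $s\le1$.

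Finally we turn to instability, now taking $\sigma$ small. For $\lambda\ge0$, the equation $a'=\Phi a+y$ and (3.4) form a first-order system for $(a,y,n,G)$. Let $E(\lambda)$ be its Evans function [12], the determinant at $z=0$ of two solutions admissible at $-\infty$ and two admissible at $+\infty$. It is real and analytic, its zeros are the eigenvalues, and it does not vanish for large $\lambda$.

At $\lambda=0$ the pair $(y,n)$ decouples. Its exponents at $\pm\infty$ solve

$$(\mu+\theta\mp s)(\mu+1)+m(1\mp s)=0 .$$

Both have negative real part at $-\infty$, and they have opposite signs at $+\infty$. The admissible solutions are therefore $(f,0,0,-mf)$ on both sides, $(0,0,0,1)$ on the left, and one solution with decaying $(y,n)\ne0$ on the right. Let $(y_*,n_*)$ be the solution of the adjoint system

$$y_*'=(\theta+\Phi)y_*+mn_*,\qquad n_*'=n_*-Fy_*$$

that decays at $+\infty$, with $y_*>0$ there. Differentiating the common solution in $\lambda$ produces the forcing $(\theta f,-mf)$ in the equations for $(y,n)$. Thus $E(0)=0$, and $E'(0)$ is a nonzero multiple of

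$$I=\int f\,(\theta y_*-mn_*)\,dz ,\tag{3.10}$$

with a factor that depends continuously on the parameters.

To fix the sign, decrease $m$ to zero; both phases stay stable. At $m=0$ we have $y_*=fe^{\theta z}$ and $I>0$. There is then no positive eigenvalue, since $b$ obeys the heat equation and the scalar equation for $a$ has the positive zero mode $f$. Hence $E'(0)E(\lambda)$ has the sign of $I$ for large $\lambda$. So $I<0$ implies a positive eigenvalue. As $\sigma$ is small, its eigenfunction also decays without the weight.

Let $s\le\frac14$ and $\theta\le mR_0$, where $R_0=(1-s)/(1+s)$. The ratio $R=n_*/y_*$ satisfies

$$-R'=q(R,\Phi),\qquad q=mR^2+(\theta+\Phi-1)R+1+\Phi .$$

Its limit at $+\infty$ is the smaller root of $q(\cdot,-s)$. For $R>0$, $q$ increases with $\Phi$. Put $R_1=(1-s-\theta)/(2m)$, which exceeds $R_0$. Since $\theta<m<\frac1{12}$,

$$q(R_0,-s)=mR_0^2+\theta R_0>0,\qquad q(R_1,s)=1+s-\frac{(1-s-\theta)^2}{4m}<0 .$$

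So $R$ starts in $(R_0,R_1)$ at $+\infty$ and cannot leave this interval as $z$ decreases. Hence $y_*>0$ everywhere, and $I=\int fy_*(\theta-mR)\,dz<0$.

*Let $s\le1$ and let both phases be stable. The front (2.6) is nonlinearly stable, in the sense of (5.3), if (3.7) holds or if*

$$\theta\ge2p^2(1+Ks),\tag{3.11}$$

*where $K$ is an absolute constant. It has a positive eigenvalue whenever $I<0$, and in particular if*

$$\theta\le2p^2\,\frac{1-s}{1+s},\qquad s\le\tfrac14 .\tag{3.12}$$

## 4. Discussion

The linear link postulated in [8] is forced by the singularities of the travelling wave equations. Outside the degenerate case, no Ansatz built from meromorphic functions can give another front between stable phases.

Stability restricts the use of the exact solution. For solidification, $s\le1$, the liquid can be stable only if $\theta<s$. Even when both phases are stable, the front may not be. At $s=0.2$ both phases are stable for $(m,\theta)=(0.01,0.12)$ and for $(0.03,0.01)$. The first front satisfies (3.7), while the second satisfies (3.12).

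The bounds (3.11) and (3.12) meet at $\theta=2p^2$ as $s\to0$. We have not decided stability throughout the band between them, and we have considered one-dimensional perturbations only.

An exact front also survives without linearizing the inverse temperature, that is, with $u/(1+u)$ in place of $u$ in (1.2). Take $\chi$ from (2.6) and $1+u=2pv\chi$. The coupling term becomes linear in $\chi$, and substitution gives

$$2A=(3-\theta)v,\qquad2Y=(\theta-1)v^2+W''(\varphi_0)+2p,\qquad(\theta-1)vY+2B+1/v=0 .$$

This imposes one relation on the coefficients of the model. The absolute temperature is positive when $v>0$ and $0<4Y<v^2$. The results of Section 3 are not claimed for this variant.

## Appendix 1

We show that (i), (ii) and $Q_->0$ imply nonlinear stability. The combination of a weighted norm with an energy follows the idea of [13].

With $V=(\chi,\,w-m\chi^2)$, write (1.3) in the moving frame as $V_t=V_z+\mathcal N(V)$. Let $V_0$ be the front and $V_-$ its limit at $-\infty$. Let $\mathcal X=L^2\times H^{-1}$ and $\mathcal Y=H^1\times L^2$, the index $\sigma$ denoting the weight $e^{\sigma z}$.

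The linearization $L$ is $\operatorname{diag}(\theta^{-1}\partial^2,\partial^2)$ plus an operator bounded from $\mathcal Y$ to $\mathcal X$, with or without the weight. Hence it is sectorial, and the problem is locally well posed in $\mathcal Y\cap\mathcal Y_\sigma$. By (i) and (ii), $e^{tL}$ decays exponentially in the weighted spaces on the spectral complement of $V_0'$ [11].

Write $V=(V_0+U)(z-\ell(t),t)$, choosing the shift $\ell$ by the implicit function theorem so that $U$ lies in this complement. Then

$$U_t=LU+M(U)+\dot\ell\,(V_0'+U_z),$$

where $M$ collects the nonlinear terms. For small $U$ we have $\|M(U)\|_{\mathcal X_\sigma}\lesssim\|U\|_{\mathcal Y}\|U\|_{\mathcal Y_\sigma}$. Projection on $V_0'$ gives the same bound for $|\dot\ell|$. Let $\epsilon$ be the norm of the initial perturbation in $\mathcal Y\cap\mathcal Y_\sigma$. While $U$ stays small, Duhamel's formula gives, for some $\nu>0$,

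$$\|U\|_{\mathcal Y_\sigma}+|\dot\ell|\lesssim\epsilon e^{-\nu t}.\tag{5.1}$$

To bound the unweighted norm, rewrite the equation as

$$U_t=(1+\dot\ell)U_z+\mathcal N(V_-+U)+S .$$

Apart from $\dot\ell V_0'$, each term of $S$ contains a factor from $V_0-V_-$ and a factor from $U$. The former is $O(e^{\sigma z})$ together with its derivatives, because $\sigma<s$. So $\|S\|_{\mathcal X}\lesssim\epsilon e^{-\nu t}$.

For $U=(a,U_2)$ put $b=U_2+m(2\psi_1a+a^2)$ and

$$\mathcal E=\int\left[\tfrac12a_z^2+\mathcal W(a)+\frac{b^2}{2m}\right]dz .$$

Here $\mathcal W(0)=0$, and $\mathcal W'(a)$ is the value of $2\chi^3-2A\chi^2-2B+2\chi w(-\infty)$ at $\chi=\psi_1+a$. Since $\mathcal W'(0)=0$ and $\mathcal W''(0)=Q_->0$, the energy $\mathcal E$ is comparable to $\|U\|_{\mathcal Y}^2$ for small $U$. Its variational derivative is $(-\theta\mathcal N_1,\,b/m)$, and $\mathcal N_2=b_{zz}$, with $\mathcal N$ evaluated at $V_-+U$. The transport term does not change $\mathcal E$. Hence

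$$\dot{\mathcal E}=\int\left[-\theta\mathcal N_1^2-\frac{b_z^2}m-\theta\mathcal N_1S_1+\frac{bS_2}m\right]dz\lesssim\|S\|_{\mathcal X}^2+\|S\|_{\mathcal X}\,\mathcal E^{1/2}.\tag{5.2}$$

Integration gives $\mathcal E\lesssim\epsilon^2$, so $U$ does stay small.

*For small $\epsilon$ the solution is global, and for some limiting shift $\ell_\infty$*

$$\|U(t)\|_{\mathcal Y}\lesssim\epsilon,\qquad\|U(t)\|_{\mathcal Y_\sigma}+|\ell(t)-\ell_\infty|\lesssim\epsilon e^{-\nu t}.\tag{5.3}$$

## Appendix 2

Let $\Delta=A=0$, that is, $\theta=3+4p^2$ and $3r+2p\delta=0$. Let $P$ have three distinct real roots $\psi_1>\psi_3>\psi_2$. Their sum is zero, so (2.5) holds with

$$v=-\psi_3,\qquad Y=\psi_1\psi_2 .\tag{6.1}$$

For $B\neq0$, a fixed model thus has an exact front for every such enthalpy $C$. Here $\psi_1>0>\psi_2$, so the internal energy is not monotone between the phases. The front is best viewed as a heat-releasing domain wall driven by the field $B$.

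There are also exact non-stationary solutions. Put

$$\chi=-\frac{\tau_x}\tau,\qquad w=C+m\frac{\tau_{xx}}\tau,\qquad\tau_t=\tau_{xx}.\tag{6.2}$$

By the Cole-Hopf transformation, $\chi_t=\chi_{xx}-2\chi\chi_x$ and $w=C+m(\chi^2-\chi_x)$. The first equation (1.3) then holds identically. The second becomes

$$0=(1+m)(\chi_{xx}-3\chi\chi_x+\chi^3)+C\chi-B=\tau^{-1}P(-\partial_x)\tau .$$

So (6.2) solves the system with

$$\tau=\sum_{i=1}^3c_i\exp(-\psi_ix+\psi_i^2t),\qquad c_i>0 .\tag{6.3}$$

Two fronts with velocities $-\psi_2$ and $-\psi_1$ merge into the front (6.1). This is a non-isothermal counterpart of the scalar solution of Kawahara and Tanaka [14].

Now consider any front between stable phases, not assumed meromorphic. Since $P'>0$ at both ends, it joins the outer roots of $P$. By symmetry let $v>0$ and $\chi(-\infty)=\psi_1$. Put

$$P_*=P(-v),\qquad Z_0=Y-v^2-\frac C{1+m},\qquad Z_1=Y-g-(1+m)v^2,\qquad Z_2=Z_1-Z_0 .$$

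Equations (2.2)-(2.4) give

$$\chi'=\frac{P(\chi)-P_*}{(1+m)(\chi+v)}+Z_0,\qquad Z_0'+2(1+m)vZ_0=2P_*-2\chi Z_1,\tag{6.4}$$

$$\begin{pmatrix}Z_1\\Z_2\end{pmatrix}'=\begin{pmatrix}-(2+m)v-2\chi&(1+m)v\\mv&-(1+m)v\end{pmatrix}\begin{pmatrix}Z_1\\Z_2\end{pmatrix}+\begin{pmatrix}2P_*\\0\end{pmatrix}.\tag{6.5}$$

The matrix has positive off-diagonal entries, so its propagator is nonnegative and increases when $\chi$ is lowered. For constant $\chi>-v$ the matrix is stable, and the equilibrium has $Z_1=P_*/(\chi+v)$. As $\psi_1>-v$, the bounded solution of (6.5) is given by Duhamel's integral from $-\infty$. If $P_*=0$, it vanishes, so $g$ is constant and the front is (6.1).

Suppose that $P_*\neq0$. Then $Z_1/P_*\ge0$. At $+\infty$ we have $(\psi_2+v)Z_1=P_*$, so $-v<\psi_2$ and therefore $P_*<0$. Choose $\bar\chi\in(\psi_2,0)$ with $P(\bar\chi)>0$, and let $\bar z$ be the first point where $\chi=\bar\chi$. For $z\le\bar z$, comparison in (6.5) and then in (6.4) gives

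$$0\le\frac{Z_1}{P_*}\le\frac1{\bar\chi+v},\qquad2-\frac{2\chi Z_1}{P_*}\le\frac{2v}{\bar\chi+v},\qquad\frac{Z_0}{P_*}\le\frac1{(1+m)(\bar\chi+v)} .$$

Hence $\chi'(\bar z)\ge P(\bar\chi)/[(1+m)(\bar\chi+v)]>0$. This is impossible at a first crossing from above, so there is no other front.

It remains to prove stability. We use the notation of Section 3, with $v=1$ and small $\sigma$, so that (i) holds. The condition $Q_+=s^2-(3+m)s-m>0$ implies $s>3$ and $Q_->0$. Let $\operatorname{Re}\lambda\ge0$ and put

$$H=G+ma,\qquad\beta=a_t-y',\qquad c=\cosh\frac{sz}2 .$$

Equations (3.4)-(3.5) with $\theta=3+2m$ give $H'=n+my$, $\Pi H=m\beta$, and

$$c(\theta\beta+FH')=-2(1+m)\left(\partial-\tfrac32\right)(cy),\qquad c(\beta'-\Phi\beta)=\left(\lambda+\tfrac14s^2-\partial^2\right)(cy).\tag{6.6}$$

The two operators acting on $cy$ commute, so $cy$ can be eliminated. The remaining coefficients $c$ and $c\Phi$ are combinations of $e^{\pm sz/2}$. Up to a common factor, the operator multiplying $e^{\pm sz/2}$ has the symbol

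$$(\lambda-\mu^2+\Phi\mu)(\theta\Pi+mF\mu)+(1+m)(2\mu-\Phi-3)(\mu-\Phi)\Pi,$$

with $\Phi=\mp s$ and $\Pi=\lambda-\mu-\mu^2$. Expansion shows that this equals $D_\pm(\lambda,\mu)$. We arrive at the generalized hypergeometric equation

$$D_-(\lambda,\partial)H+e^{sz}D_+(\lambda,\partial)H=0 .\tag{6.7}$$

Put $h=D_+(\lambda,\partial)H$. By (6.7), the transform $\hat h(\mu)=\int e^{-\mu z}h\,dz$ is bounded and holomorphic in a neighbourhood of the strip $-\sigma-s\le\operatorname{Re}\mu\le-\sigma$. On its right edge,

$$\hat h(\mu-s)=-\frac{D_-(\lambda,\mu)}{D_+(\lambda,\mu)}\,\hat h(\mu).\tag{6.8}$$

Let $\mu_j^\pm$ be the roots of the monic quartics $D_\pm$, with $j=1,2$ to the right of this edge and $j=3,4$ to the left. Define

$$\mathcal G(\mu)=\prod_{j=1,2}\frac{\Gamma\big((\mu_j^--\mu)/s\big)}{\Gamma\big((\mu_j^+-\mu)/s\big)}\ \prod_{j=3,4}\frac{\Gamma\big(1+(\mu-\mu_j^+)/s\big)}{\Gamma\big(1+(\mu-\mu_j^-)/s\big)} .$$

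All arguments have positive real part in the strip, so $\mathcal G$ has neither zeros nor poles there. It satisfies (6.8) without the minus sign. By Stirling's formula, $1/\mathcal G$ grows at most polynomially.

Thus $\hat h/\mathcal G$ extends to an entire function of polynomial growth that changes sign under $\mu\to\mu-s$. Such a function is zero. Hence $h=0$, and (i) gives $H=\beta=0$. Now (6.6) yields $(cy)'=\frac32cy$ and $\left[\lambda+\frac14(s^2-9)\right]cy=0$. Since $s>3$, we get $y=0$ and $n=H'-my=0$. This proves (ii), and Appendix 1 applies.

*If $\theta=3+4p^2$ and $3r+2p\delta=0$, every front between stable phases is given by (2.6) and (6.1), up to translation and reflection in $x$. Every such front is nonlinearly stable, for all $p>0$.*
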